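# The Bhatt–Morrow–Scholze filtration on TC is the étale slice filtration over every base

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bhatt–Morrow–Scholze filtration on $p$-completed topological cyclic homology is both the slice filtration and the very effective slice filtration in $p$-complete étale logarithmic motivic homotopy theory, over every quasi-compact quasi-separated base. Binda, Park, and Østvær proved the very effective statement over perfect fields, assuming resolution of singularities. We also show that in characteristic $p$ the analogous statements fail for THH, $\mathrm{TC}^-$, TP, HH, $\mathrm{HC}^-$, and HP.

## 1. Introduction

Fix a prime $p$. The motivic filtration on the algebraic $K$-theory of smooth varieties is a slice filtration [Le]. The motivic filtration of Bhatt–Morrow–Scholze on $\mathrm{TC}(-;\mathbb Z_p)$ is defined by quasi-syntomic descent [BMS]. Binda, Park, and Østvær [BPØ2] introduced slice filtrations $\mathrm f_\bullet$ and very effective slice filtrations $\tilde{\mathrm f}_\bullet$ in logarithmic motivic homotopy theory, in order to obtain both from one construction.

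Over a quasi-syntomic ring they constructed a map $\tilde{\mathrm f}_i\mathbf{TC}(-;\mathbb Z_p)\to \mathrm{Fil}^{\rm BMS}_i\mathbf{TC}(-;\mathbb Z_p)$. They proved that its $p$-complete étale version is an equivalence over a perfect field admitting resolution of singularities [BPØ2, Theorem 7.5]. Only characteristic $p$ is relevant here, and there resolution of singularities is an open problem. We remove that hypothesis and the restriction on the base.

**Theorem 1.1** (See Theorem 5.6). *Let $S$ be a quasi-compact quasi-separated scheme and let $\tau$ be the strict étale topology. For every integer $i$ there are canonical equivalences*
$$\tilde{\mathrm f}^{\tau}_i\,\mathbf{TC}(-;\mathbb Z_p)\simeq \mathrm f^{\tau}_i\,\mathbf{TC}(-;\mathbb Z_p)\simeq \mathrm{Fil}^{\rm BMS}_i\,\mathbf{TC}(-;\mathbb Z_p)$$
*in $\mathrm{logSH}^\wedge_\tau(S)^\wedge_p$. If $S$ is the spectrum of a quasi-syntomic ring, the same holds for the Kummer étale topology.*

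In particular, the $i$th slice is syntomic cohomology $\mathbf M\mathbb Z_p^{\rm syn}(i)[2i]$. The theorem applies to all fields of characteristic $p$, to $\mathbb Z_p$ and perfectoid rings, and to singular bases.

Questions 4.16 and 5.18 of [BPØ2] ask for similar comparisons for the other Hochschild-type theories. In characteristic $p$ these fail.

**Theorem 1.2** (See Theorem 6.1). *Let $k$ be a perfect field of characteristic $p$. The BMS filtrations on $\mathbf{THH}$, $\mathbf{TC}^-$, $\mathbf{TP}$, the HKR filtration on $\mathbf{HH}$, and the Beilinson filtrations on $\mathbf{HC}^-$, $\mathbf{HP}$ differ from both slice filtrations. This holds in the strict Nisnevich, strict étale, and Kummer étale topologies, with or without $p$-completion. In the strict Nisnevich topology, the BMS filtration on $\mathbf{TC}$ differs from the very effective slice filtration.*

**Remark 1.3** (On earlier work). We use Park's recent equivalence $\mathrm{MS}(S)\simeq\mathrm{logSH}(S)$ [Pa], which builds on work of Chen [Che]. It makes the results of Annala–Hoyois–Iwasa [AHI1], [AHI2] and Hoyois [Ho2] available for log motives.

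In $\mathbb A^1$-homotopy theory, Bachmann–Elmanto–Morrow [BEM] studied the slices of $K$-theory over general bases. Bachmann–Hopkins [BH] determined the motivic Steenrod algebra at the characteristic and proved the Hopkins–Morel isomorphism. These results do not by themselves give Theorem 1.1: transporting effectivity from $\mathrm{SH}$ to $\mathrm{logSH}$ is the step at which [BPØ2] needs resolution of singularities.

Along the way we compute the syntomic homology of syntomic cohomology (Theorem 4.6). The answer has the shape of the dual motivic Steenrod algebra. Syntomic Steenrod operations were constructed in [AE] and [CF], and to our knowledge Lurie has announced a computation of the syntomic Steenrod algebra. We claim no priority for this step, and we prove it without using these works.

### 1.4. Outline of the proofs

The task is to show that mod $p$ syntomic cohomology $\mathbf H$ is effective. We first compute its homology with coefficients in the Hodge cohomology spectrum over an algebraically closed field.

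In §3 we show that this homology is a sum of Tate twists. The geometric input is that $\mathcal O/\mathcal O^p$ is the cokernel of Frobenius on a supersingular elliptic curve, so it is built from smooth projective varieties. In §4 we count the Tate twists using functor homology and jet schemes, and find that none has negative weight.

In §5 a Hurewicz argument, in the spirit of [Ho1], produces a cell structure on $\mathbf H$ over the strict henselization of $\mathbb Z$ at $p$. This uses a connectivity theorem and a projection formula in mixed characteristic, both deduced in §2 from proper base change. Descent and base change then give Theorem 1.1.

## 2. Étale logarithmic motives along the special fiber

Throughout this section, $S$ is quasi-compact and quasi-separated. We use the notation of [BPØ2, §§2, 7]. The very effective objects are generated under colimits and extensions by the $X_+$ with $X\in\mathrm{SmlSm}/S$, and the effective objects form the localizing subcategory they generate. In a $p$-complete category one uses the $p$-completed generators.

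By [Pa, Theorem 1.1], the functor $\mathrm{MS}(S)\to\mathrm{logSH}(S)$ is a symmetric monoidal equivalence. By the Gysin sequences of [BPØ1], an object is a strict étale hypersheaf if and only if its restriction to $\mathrm{Sm}/S$ is an étale hypersheaf. We therefore describe objects by their values on $\mathrm{Sm}/S$ unless stated otherwise.

Put $\mathbb G:=\mathbb P^1[-1]$, with $\mathbb P^1$ pointed. This is the suspension spectrum of the pointed log scheme $\mathbb G_m^{\log}=(\mathbb P^1,0+\infty)$, so it is very effective. The *levels* of $E$ are the sheaves of spectra $E_n:=\Omega^\infty(E\otimes\mathbb G^n)$. We use the same symbol for a sheaf of spectra and its $\mathbb P^1$-suspension spectrum. Unadorned tensor products are over the sphere.

**Lemma 2.1.** *For $E\in\mathrm{MS}(S)$ we have $E\simeq\operatorname{colim}_{n\in\mathbb N}E_n\otimes\mathbb G^{-n}$.*

*Proof.* Let $\mathrm{Inj}$ be the category of finite sets and injections. Since $\mathbb P^1$ is invertible in $\mathrm{MS}(S)$, a symmetric prespectrum $(A^{(n)})$ defines an $\mathrm{Inj}$-diagram $n\mapsto\Sigma^{\infty-n}_{\mathbb P^1}A^{(n)}$. Taking its colimit is left adjoint to the inclusion of $\mathrm{MS}(S)$ into prespectra. So the formula holds with $\mathrm{Inj}$ in place of $\mathbb N$.

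Map a compact generator into the diagram for $E$ and take a homotopy group, obtaining $A\colon\mathrm{Inj}\to\mathrm{Ab}$. Even permutations act trivially on $(\mathbb P^1)^{\wedge n}$ in $\mathrm{logSH}(S)$ [BPØ1], hence on $A(n)$. Thus the maps $A(n)\to\operatorname{colim}_{\mathbb N}A$ define a map to a constant functor. Its kernel and cokernel have zero colimit over $\mathbb N$, hence zero derived colimit over $\mathrm{Inj}$ [Sh, Proposition 2.2.9]. As $\mathrm{Inj}$ is contractible, the two colimits agree. ∎

**Construction 2.2.** Let $\mathcal D(S)\subset\mathrm{logSH}^\wedge_{\text{sét}}(S)$ consist of the objects that vanish over $S[1/p]$. It is a smashing localization, with functor $E\mapsto\mathrm{cofib}(S[1/p]_+\otimes E\to E)$. We keep the names $\mathbf 1$, $X_+$, $\mathbb G$ for the images in $\mathcal D(S)$. These images are very effective in the ambient category.

Call a presheaf of spectra *torsion* if its homotopy groups are $p$-power torsion, and call $E$ torsion if its levels are. Affine $\mathbb F_p$-schemes have $p$-cohomological dimension at most one [SGA4, X.5.1]. Hence torsion hypersheaves supported on the locus $p=0$ are Postnikov complete and closed under colimits of presheaves; see [CM, §2]. They inherit proper base change and continuity from torsion abelian sheaves.

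We give $\mathcal D(S)$ the $t$-structure whose connective part is generated by the $X_+\otimes\mathbb G^w$ with $w\in\mathbb Z$. It is compatible with tensor products, and we write $\underline\pi_m$ for its homotopy objects. An object is coconnective if and only if its levels on $\mathrm{SmlSm}/S$ are. By Lemma 2.1, an object with connective levels is connective. Finally, put
$$\pi^w_mE:=[\mathbb G^w[m],E],\qquad \pi E:=\bigoplus_{m,w}\pi_m^wE.$$
We call $w$ the *weight* and $m$ the *degree*.

**Construction 2.3.** Put $\mathbf{tc}:=\mathrm{Fil}_0^{\rm BMS}\mathbf{TC}(-;\mathbb Z_p)$ and $\mathbf H:=\mathbf M\mathbb Z_p^{\rm syn}/p$. These are commutative rings in $\mathcal D(S)$, with levels $\mathrm{Fil}_n\mathrm{TC}(-;\mathbb Z_p)[-n]$ and $\mathbb Z/p(n)[n]$. For general $S$ the filtration is defined by left Kan extension, as in [AMMN], [AHI2]. We use the following facts.

1. Modulo $p$, the functors $\mathrm{Fil}_n\mathrm{TC}$ and $\mathbb Z_p(n)$ on rings are left Kan extended from polynomial rings [AMMN, Theorem 5.1]. Hence $\mathbf{tc}/p$ and $\mathbf H$ commute with base change.
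2. By the same theorem, the levels of $\mathbf{tc}/p$ and $\mathbf H$ are connective étale sheaves.
3. For $R$ strictly henselian of residue characteristic $p$, symbols give an isomorphism $K^M_n(R)/p\cong H^n(R,\mathbb Z/p(n))$ [LM].
4. Over a perfect field of characteristic $p$, the level $\mathbf H_n$ is the étale sheaf $\nu^n:=\Omega^n_{\log}$ [BMS, §8].

The next proof adapts an argument of Morel, Ayoub, and Binda–Merici [BM] to the étale topology.

**Proposition 2.4.** *Let $S$ be noetherian and strictly henselian, with algebraically closed residue field $k$ of characteristic $p$. Let $E\in\mathcal D(S)$ be killed by a power of $p$.*

1. *If $E$ is $c$-connective, then $\pi^w_mE=0$ for $m<c$.*
2. *If $E$ is $c$-connective for every $c$, then $E=0$.*

*Proof.* Call a torsion presheaf $G$ on $\mathrm{SmlSm}/S$ *preconnective* if, for all $X$, its strict étale stalk at each point of codimension $c$ of $X_k$ is $(-c)$-connective.

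Let $G$ be a preconnective hypersheaf supported on the special fiber. Let $q\colon Y\to X$ be proper, with $X_k$ and $Y_k$ equidimensional and $\dim Y_k=\dim X_k+e$. Let $x$ be a geometric point of $X_k$ of codimension $c$. On the fiber $Y_x$, the sheaf $\pi_{-a}G$ is a filtered union of sheaves supported in dimension at most $c+e-a$. On a proper scheme over a separably closed field of characteristic $p$, $p$-torsion cohomology vanishes above the dimension [SGA4, X.5.2]. Proper base change therefore gives:
$$(q_*G)_x\text{ is }(-c-e)\text{-connective}.\tag{2.1}$$

By [BPØ1, §3.5], motivic localization may be obtained by inverting dividing covers and $\square=(\mathbb P^1,\infty)$. Let $\tilde\square$ be the suspension spectrum of the presheaf $\square$ pointed at $0$. Consider three operations:

- hypersheafification, followed by killing the generic fiber;
- $G\mapsto\big(X\mapsto\operatorname{colim}_Y G(Y)\big)$, where $Y\to X$ runs over dividing covers;
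- $G\mapsto\mathrm{cofib}\big(\tilde\square\otimes\underline{\mathrm{Hom}}(\tilde\square,G)\to G\big)$.

Each is a motivic equivalence. The first does not change the relevant stalks. The other two send preconnective hypersheaves to preconnective presheaves, by (2.1) with $e=0$ and $e=1$.

Alternate the last two operations, applying the first before each, and take the sequential colimit. The result is a dividing invariant hypersheaf. It is $\square$-invariant because the third operation induces the zero map on $\underline{\mathrm{Hom}}(\tilde\square,-)$. So motivic localization $L$ preserves preconnectivity.

By (2.1), so does $\underline{\mathrm{Hom}}(\mathbb G,-)=\Omega_{\mathbb P^1}(-)[1]$ on local objects. The $w$th level of $X_+/p$ is
$$\operatorname{colim}_n\underline{\mathrm{Hom}}\big(\mathbb G^n,L(X_+\wedge(\mathbb G_m^{\log})^{\wedge(n+w)}/p)\big),$$
and is thus preconnective. Passing to colimits and extensions, $E/p$ has preconnective levels for every connective $E$. If $p^r$ kills $E$, then $E$ is a retract of $E/p^r$, so $E$ itself has preconnective levels.

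A preconnective hypersheaf has connective sections on $S$, and $(-\dim X_k-1)$-connective sections on $X$. This gives both claims. ∎

**Proposition 2.5.** *Let $i\colon Z\to S$ be a closed immersion. For $E\in\mathcal D(S)$ and torsion $N\in\mathcal D(Z)$, the map $E\otimes i_*N\to i_*(i^*E\otimes N)$ is an equivalence.*

*Proof.* Both sides commute with colimits and twists in $E$. We may thus take $E=U_+$, where $U\xrightarrow{e}\mathbb P^n_S\xrightarrow{f}S$ and $e$ is separated étale. It suffices to show that $f_\sharp$ and $e_\sharp$ commute with $i_*$ on torsion objects.

For $f$, this follows from ambidexterity $f_\sharp\simeq f_*\Sigma^{\Omega_f}$ [AHI2, Theorem 1.1], which is compatible with base change. The formula also shows that $f_\sharp$ preserves the subcategories $\mathcal D$.

For $e$, consider the left adjoint $e_!$ of restriction on hypersheaves. On each small étale site it is extension by zero. By proper base change, on torsion hypersheaves it commutes with pushforward along proper maps. So it preserves blow-up excision and commutes with $\Omega_{\mathbb P^1}$ and $i_*$. Hence $e_\sharp$ is computed levelwise by $e_!$, and commutes with $i_*$. ∎

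## 3. Hodge homology of natural vector bundles

Throughout this section, $k$ is an algebraically closed field of characteristic $p$, and we work in $\mathcal D(k)$. Our goal is to show that the Hodge homology of $\mathbf H$ is a sum of Tate twists.

**Construction 3.1.** Let $F$ denote Frobenius. Define $\mathbf H$-modules $\mathbf\Omega$, $\mathbf\Theta$, $\mathbf\Xi$ with levels
$$\mathbf\Omega_n=\Omega^n,\qquad\mathbf\Theta_n=(\tau^{\le n}F_*\Omega^\bullet)[n],\qquad\mathbf\Xi_n=\Omega^{\le n}[n].$$
The bonding maps are given by $c_1(\mathcal O(1))$; see [AP, §3.2] for this construction. The Hodge spectrum $\mathbf\Omega$ is denoted $\mathbf\Omega^0$ in [BPØ2]. Its twists $\mathbf\Omega\otimes\mathbb G^w$ lie in the heart.

The Cartier operator gives a map $C\colon\mathbf\Theta\to\mathbf\Omega$ of commutative $\mathcal O$-algebras and of $\mathbf H$-algebras. There are cofiber sequences of $\mathbf H$-modules
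$$\mathbf\Theta\otimes\mathbb G^{-1}[1]\to\mathbf\Theta\xrightarrow{C}\mathbf\Omega,\tag{3.1}$$
$$\mathbf\Omega\to\mathbf\Xi\to\mathbf\Xi\otimes\mathbb G^{-1}[1],\tag{3.2}$$
$$\mathbf H\to\mathbf\Theta\xrightarrow{\iota-C}\mathbf\Xi,\tag{3.3}$$
where $\iota$ is the inclusion of complexes. Sequence (3.1) is $\mathbf\Theta$-linear. Sequence (3.3) comes from the étale exact sequence $0\to\nu^n\to Z\Omega^n\xrightarrow{1-C}\Omega^n\to0$. Iterating (3.2) gives an exhaustive increasing filtration of $\mathbf\Xi$ with graded pieces $\mathbf\Omega\otimes\mathbb G^{-j}[j]$, $j\ge0$.

A module over a ring $A$ is *cellular* if it lies in the localizing subcategory generated by the $A\otimes\mathbb G^w$ with $w\in\mathbb Z$. We have $\pi\mathbf\Omega=k$ and $\pi\mathbf H=\mathbb F_p$, concentrated in bidegree $(0,0)$. So cellular modules over either ring are sums of objects $A\otimes\mathbb G^w[m]$, and maps between them are detected by $\pi$.

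For an $\mathbf\Omega$-module $N$, let $\kappa(N)$ be the cofiber of its cellular cover. The functor $\kappa$ is exact, and it preserves connectivity by Proposition 2.4.

For an $\mathcal O$-module $G$ put $\Phi(G):=\mathbf\Omega\otimes_{\mathcal O}G$. This functor is symmetric monoidal. If $G$ is a sheaf and $\Phi(G)$ is cellular, then
$$\big(\pi^w_m\Phi(G)\big)^\vee=\mathrm{Ext}^m_{\mathcal O}(G,\Omega^w),\tag{3.4}$$
where Ext is taken on the site $\mathrm{Sm}/k$.

Put $\mathcal R:=\mathbf\Omega\otimes\mathcal O$ and $J:=\mathrm{fib}(1\otimes F\colon\mathcal R\to\mathbf\Omega\otimes F_*\mathcal O)$. For $r\ge0$, the map $F^r\colon\mathcal O\to\mathcal O$ induces a map of $\mathbf\Omega$-algebras $\epsilon_r\colon\mathcal R\to\mathbf\Omega$. Write $\mathbf\Omega^{(r)}$ for the resulting $\mathcal R$-algebra.

**Lemma 3.2.** *The $\mathbf\Omega$-module $J$ is cellular and bounded below, with finitely many cells in each degree.*

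*Proof.* Let $A$ be a supersingular elliptic curve. The kernels of Frobenius on $A$ and on $\mathbb G_a$ are both $\alpha_p$. So on $\mathrm{Sm}/k$ the étale sheaves $\mathcal O/\mathcal O^p$ and $A^{(p)}/A$ agree: both are the sheafification of $H^1_{\rm fppf}(-,\alpha_p)$. Hence $J\simeq\mathrm{fib}(\mathbf\Omega\otimes A\to\mathbf\Omega\otimes A^{(p)})$, with $A$ and $A^{(p)}$ viewed as abelian sheaves.

By the iterated bar construction, the Eilenberg–MacLane sheaf of $A$ is approximated to any connectivity by finite complexes built from the $A^n_+$. Each $A^n_+$ is dualizable [AHI2, Theorem 1.1]. By the Künneth formula, the dual of $\mathbf\Omega\otimes A^n_+$ is a finite cellular module, so $\mathbf\Omega\otimes A^n_+$ is one too. The same applies to $A^{(p)}$. Thus $\kappa(J)$ is infinitely connective, and Proposition 2.4 gives the claims. ∎

**Lemma 3.3.** *For each $r\ge0$ there is $e_r\in\pi_0^0\mathcal R$ with $\epsilon_r(e_r)=1$ and $F^{r+1}(e_r)=0$. For any such element, $\mathcal R[e_r^{-1}]$ is cellular. Moreover, $\Phi(F_*\mathcal O)=0$.*

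*Proof.* The fiber $J'$ of $F^{r+1}$ on $\mathcal R$ is an iterated extension of copies of $J$, so it is cellular. If $\epsilon_r$ vanished on $J'$, there would be a map of sheaves $g\colon\mathcal O\to\mathcal O$ with $g(t^{p^{r+1}})=t^{p^r}$. This is impossible, since $g$ is given by a polynomial. So $e_r$ exists.

Inverting $e_r$ kills the target of $F^{r+1}$, whence $\mathcal R[e_r^{-1}]=J'[e_r^{-1}]$ is cellular. Finally, in the ring $\Phi(F_*\mathcal O)=\mathbf\Omega^{(0)}\otimes_{\mathcal R}(\mathbf\Omega\otimes F_*\mathcal O)$, the element $e_0$ equals both $1$ and $0$. ∎

**Proposition 3.4.** *For every strict polynomial functor $P$ with finite-dimensional values and finite degree, $\Phi(P(\Omega^1))$ is cellular.*

*Proof.* For each $r$,
$$\Phi(F^{r*}\mathrm{THH})=\mathbf\Omega^{(r)}\otimes_{\mathcal R}\mathbf\Omega^{(r)}=\mathbf\Omega^{(r)}\otimes_{\mathcal R[e_r^{-1}]}\mathbf\Omega^{(r)}$$
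is cellular by Lemma 3.3. Put $K:=(\tau_{\ge1}\mathrm{THH})[-1]$. Then $\Phi$ sends every product $K':=F^{r_1*}K\otimes_{\mathcal O}\dots\otimes_{\mathcal O}F^{r_s*}K$ to a cellular module.

By Hesselholt's theorem [BMS, Corollary 6.9], $\pi_n\mathrm{THH}=\bigoplus_{i\ge0}\Omega^{n-2i}$. So the homotopy sheaves of $K'$ are strict polynomial functors of $\Omega^1$, and $\pi_0K'=\bigotimes_iF^{r_i*}\Omega^1$.

Suppose that $\kappa\Phi(P(\Omega^1))$ is $c$-connective for all $P$. This holds for $c=0$. By the Postnikov filtration, $\kappa\Phi(G)$ is then $c$-connective for every connective $G$ whose homotopy sheaves are strict polynomial functors of $\Omega^1$.

Every simple $P$ is a quotient of a tensor product of Frobenius twists of the identity functor, by the theorems of Steinberg and Clausen–James; see [To2]. We obtain a map $K'\to P(\Omega^1)$ whose fiber is such a $G$. Hence $\kappa\Phi(P(\Omega^1))=\kappa\Phi(G)[1]$ is $(c+1)$-connective. Composition series extend this to all $P$. We conclude by induction and Proposition 2.4(2). ∎

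**Proposition 3.5.** *The modules $\mathbf\Omega\otimes\mathbf\Omega$, $\mathbf\Omega\otimes\mathbf\Theta$, and $\mathbf\Omega\otimes\mathbf H$ are cellular. Any $e_0$ as in Lemma 3.3 acts invertibly on the first two.*

*Proof.* Put $Q:=\mathbf\Omega\otimes\mathbf\Omega$, an $\mathcal R$-algebra through the second factor. Since $\Phi(F_*\mathcal O)=0$, we have
$$Q\simeq Q\otimes_{\mathcal R}J,\qquad Q\otimes_{\mathcal R}\mathbf\Omega^{(r)}=0\quad(r\ge1).$$
The module $Q\otimes_{\mathcal R}\mathbf\Omega^{(0)}=\Phi(\mathbf\Omega)$ is cellular by Lemma 2.1 and Proposition 3.4, and $e_0$ acts on it as $1$.

By Lemma 3.2, $\underline\pi_mJ$ is a finite sum $\bigoplus_wV_w\otimes_k\mathbf\Omega\otimes\mathbb G^w$. Its $\mathcal R$-module structure is a ring map from $\mathcal O$ to its sheaf of endomorphisms. These endomorphisms are triangular with respect to $w$. Each diagonal block is a map of ring schemes $\mathbb G_a\to\mathrm{End}(V_w)$. Restricting to $\mathbb G_m$ shows that it is diagonalizable, and additivity forces the entries to be of the form $a\mapsto a^{p^r}$. So $\underline\pi_mJ$ is a finite extension of twists of the $\mathbf\Omega^{(r)}$.

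Consequently $\kappa(Q)\simeq\kappa(Q\otimes_{\mathcal R}\tau_{\ge m}J)$ and $Q/e_0\simeq(Q\otimes_{\mathcal R}\tau_{\ge m}J)/e_0$ for all $m$. Both vanish by Proposition 2.4(2). Iterating (3.1) gives the same conclusions for $\mathbf\Theta$. The filtration of $\mathbf\Xi$ and (3.3) give cellularity for $\mathbf H$. ∎

## 4. Hodge homology of syntomic cohomology

We keep the notation of §3. Until Theorem 4.6 we assume that $k$ contains an element $\lambda$ transcendental over $\mathbb F_p$, whose powers will separate gradings.

The element $1\otimes\lambda$ of $\mathcal R$ acts on the finite-dimensional space $\pi_0^0J$, and $\epsilon_0$ kills all its generalized eigenspaces except the one for $\lambda$. We may therefore choose $e=e_0$ coming from that eigenspace.

**Lemma 4.1.** *The ring $\pi\mathcal R[e^{-1}]$ has basis $1,\theta$, where $\theta$ comes from $\pi^1_0J$. If $\delta\colon\mathcal R\to\mathbf\Omega\otimes\mathbb G$ is induced by $d\colon\mathcal O\to\Omega^1$, we can arrange that $\delta(\theta)=1$.*

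*Proof.* The $\mathbf\Omega$-linear maps $\mathcal R\to\mathbf\Omega\otimes\mathbb G^j[m]$ are the stable classes in $\tilde H^{m+n}(B^n\mathbb G_a,\Omega^j)$, $n\gg0$. Scaling on $\mathbb G_a$ grades these groups, and $1\otimes\lambda$ acts on the $s$th graded piece by $\lambda^s$. By the choice of $e$, precomposition with $e$ kills the pieces with $s\ne1$.

The piece $s=1$ is computed by linear functions and constant $1$-forms on the simplicial vector space $B^n\mathbb G_a$. It is therefore spanned by $\epsilon_0$ and $\delta$. Precomposition with $e$ fixes both, by the Leibniz rule and because $\delta(e)\in\pi_0^{-1}\mathbf\Omega=0$. So $\epsilon_0,\delta$ form a basis of the dual of $\pi\mathcal R[e^{-1}]=\pi J[e^{-1}]$. ∎

**Lemma 4.2.** *The group $\mathrm{Ext}^*_{\mathcal O}(\Omega^1,\mathcal O)$ is one-dimensional, concentrated in degree $2$. For $n\ge2$, we have $\mathrm{Ext}^*_{\mathcal O}(\Omega^n,\mathcal O)=0$.*

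*Proof.* We may compute in presheaves on smooth affine schemes. Let $\mathcal F$ be the category of all functors from finite-dimensional $k$-vector spaces to $k$-vector spaces, and let $S^*$ be the symmetric algebra. The exact functor $P\mapsto P(\mathcal O)$ sends the projective generator $k[\mathrm{Hom}(V,-)]$ to $k[\operatorname{Spec}S^*V]$. So for $P$ strict polynomial and homogeneous of degree $d$,
$$\mathrm{Ext}^*_{\mathcal O}(\mathcal O\otimes_kP(\mathcal O),\mathcal O)=\mathrm{Ext}^*_{\mathcal F}(P,S^*)=\mathrm{Ext}^*_{\mathcal F}(P,S^d).$$
The second equality holds because the scalar $\lambda$ acts on $P$ by $\lambda^d$ and on $S^m$ by $\lambda^m$. Let $\psi(P)$ be the graded dual of this group.

We use three results on functor homology.

- Over an infinite perfect field, $\mathrm{Ext}^*_{\mathcal F}(P,S^d)$ is the stable value of the strict polynomial groups $\mathrm{Ext}^*(P^{(r)},S^{d(r)})$, compatibly with tensor products [DT, §1.1].
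- These groups vanish in odd degrees [Cha], [To1, §4].
- They satisfy a Künneth formula in $P$ [FFSS, Theorem 1.7].

Thus $\psi$ is exact and symmetric monoidal, with values in evenly graded vector spaces. In particular, $\psi(S^m\circ P)=S^m\psi(P)$ and $\psi(\Lambda^m\circ P)=\Lambda^m\psi(P)$.

Multiplication on $\mathcal O$ makes $A:=\psi(\mathrm{id})$ a commutative ring. To identify it, consider the ring map induced by $\epsilon_0$:
$$\mathbf\Omega\otimes_k\mathcal O=\mathcal R\otimes_{k\otimes k}k\longrightarrow\mathbf\Omega\otimes_{k\otimes k}k=\mathbf\Omega\otimes_k\mathrm{THH}(k).$$
It induces an equivalence on $\mathbf\Omega$-linear maps to $\mathbf\Omega$. Indeed, $1\otimes\lambda-\lambda\otimes1$ is zero on $k$ and invertible on the pieces $s\neq1$ in the proof of Lemma 4.1. By Bökstedt periodicity, $A=\pi_*\mathrm{THH}(k)=k[u]$ with $|u|=2$.

The standard simplicial resolution of $\mathcal O$ by symmetric algebras gives a resolution of $\Omega^n$ with terms $\mathcal O\otimes_k\Lambda^n((S^*)^{\circ s}\mathcal O)$. These terms are quotients of sums of tensor powers of $\mathcal O$. The face maps lift to sums of composites of permutations and multiplications. Hence applying $\psi$ gives the standard complex for $k\otimes^L_AL\Omega^n_{A/k}$.

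For $n=1$ its homology is $k\cdot du$, in simplicial degree $0$ and internal degree $2$. For $n\ge2$ it is acyclic. The spectral sequence of the resolution gives the result. ∎

To treat positive weights we view forms as functions on a mapping space out of $B\mathbb G_a^\sharp$. This description is familiar from [MRT]; we use an explicit simplicial version.

**Proposition 4.3.** *The space $\pi\Phi(\Omega^1)$ has a basis*
$$x\in\pi_2^0,\qquad\xi_i\in\pi^{p^i}_{p^i-1}\ (i\ge0),\qquad\tau_i\in\pi^{p^i}_{p^i}\ (i\ge1).$$
*The monomials of length $n$ in these classes, square-free in $x$ and the $\tau_i$, form a basis of $\pi\Phi(\Omega^n)$.*

*Proof.* There are no negative weights, by (3.4). Fix a weight $j\ge0$.

*Jets.* For a finite-dimensional vector space $V$, let $B(V):=\Gamma(V)/\Gamma^{>j}(V)$ be the truncated divided power algebra. Let $\ell(V):=L_{B(V)/k}\otimes^L_{B(V)}k$, a graded complex. For $X$ smooth affine, the ring of functions on $\underline{\mathrm{Hom}}(\operatorname{Spec}B(V),X)$ is a graded $\mathcal O(X)$-algebra. Denote it by $\bigoplus_i\mathcal J^i(V)(X)$.

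For a presheaf $G$ of $\mathcal O$-modules, with left Kan extension $LG$ to all $k$-algebras, put
$$\Delta_VG(R):=LG(R\otimes_kB(V))\otimes^L_{R\otimes_kB(V)}R.$$
This functor preserves colimits. It sends the free module on $X$ to the free module on $\underline{\mathrm{Hom}}(\operatorname{Spec}B(V),X)$. Hence, naturally in $G$ and $V$,
$$\mathrm{RHom}_{\mathcal O}\Big(G,\bigoplus_i\mathcal J^i(V)\Big)\simeq\mathrm{RHom}_{\mathcal O}(\Delta_VG,\mathcal O).\tag{4.1}$$

We have $\Delta_V\Omega^n=\bigoplus_a\Omega^a\otimes_kL\Lambda^{n-a}\ell(V)$. Apply Lemma 4.2 and take the summand on which scaling $V$ by $\lambda$ acts by $\lambda^j$. This gives
$$\mathrm{RHom}_{\mathcal O}(\Omega^n,\mathcal J^j(V))\simeq\big(L\Lambda^n\ell(V)\oplus x\cdot L\Lambda^{n-1}\ell(V)\big)_j^\vee,\tag{4.2}$$
where $x$ has degree $2$ and the subscript denotes the $j$th graded piece.

*From jets to forms.* Let $V^\bullet$ be the cosimplicial vector space dual to the reduced chains on the simplicial circle. Then
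$$|\mathcal J^j(V^\bullet)|\simeq\Omega^j[j].$$
Indeed, for $j\geq1$ the quotient $B(V)\to k\oplus V$ induces a map from $|S^j(\Omega^1\otimes V^{\bullet\vee})|=\Omega^j[j]$. To see that it is an equivalence we may take $X=\mathbb A^m$, by étale base change. There the jet algebra is $\mathcal O\otimes S^*(k^m\otimes\bigoplus_{i=1}^jS^iV^{\bullet\vee})$, and $|S^iV^{\bullet\vee}|=\Lambda^i(k)[i]=0$ for $i\ge2$. The simplicial object $\mathcal J^j(V^\bullet)$ is $j$-skeletal, so its realization commutes with $\mathrm{RHom}_{\mathcal O}(G,-)$.

In gradings at most $j$, the complex $\ell(V)$ agrees with its analogue for $\Gamma(V)$, which is additive in $V$. In this range $\ell(V^\bullet)$ is therefore $1$-coskeletal, with totalization $M[-1]$, where $M:=L_{\Gamma(k)/k}\otimes^L k$.

Now $\Gamma(k)=k[z_0,z_1,\dots]/(z_i^p)$, with $z_i$ in grading $p^i$. So $\pi_0M$ has basis $dz_i$ ($i\ge0$), the group $\pi_1M$ has basis $z_{i-1}^p$ ($i\ge1$), and there is no other homology.

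Derived exterior powers extend to perfect complexes and commute with finite totalizations [BrM, §3]. By décalage, $L\Lambda^n(M[-1])=LS^n(M)[-n]$. Combining this with (3.4) and (4.2), we obtain
$$\pi_m^j\Phi(\Omega^n)\cong\pi_{m-j}\big(LS^n(M)[-n]\oplus x\cdot LS^{n-1}(M)[1-n]\big)_j.$$
Since $\pi_*LS^*(M)=S^*(\pi_0M)\otimes\Lambda^*(\pi_1M)$, the dimensions are as asserted.

*Products.* The same calculation applies to $(\Omega^1)^{\otimes n}$. Since $\Phi$ is monoidal, the term in parentheses in (4.2) becomes $(kx\oplus\ell(V))^{\otimes n}$. The algebra $\pi_*LS^*(M)$ is generated by $\pi_*M$, so $\Phi(\Omega^1)^{\otimes n}\to\Phi(\Omega^n)$ is surjective on $\pi$. The generators commute up to sign, and $x^2$ and $\tau_i^2$ lie in zero groups. So the stated monomials span, and they form a basis by the dimension count. ∎

**Lemma 4.4.** *The image of $\mathrm{dlog}\colon\pi(\mathbf\Omega\otimes\nu^1)\to\pi\Phi(\Omega^1)$ contains all $\xi_i$ and $\tau_i$.*

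*Proof.* We have $B\mathbb G_m\simeq\mathbb P^\infty$ stably [AHI1, Theorem 5.3]. By the bar construction, the abelian sheaves $\mathbb G_m$ and $\nu^1=\mathbb G_m/p$ are therefore cellular. Put $j=p^i$. By (3.4), it suffices to show that a nonzero class $\phi\in\mathrm{Ext}^m_{\mathcal O}(\Omega^1,\Omega^j)$ has $\phi\circ\mathrm{dlog}\neq0$.

Apply (4.1) to $\mathcal O\otimes(\mathbb G_m/p)\to\Omega^1$, where $\mathbb G_m/p$ denotes the cofiber in presheaves, and evaluate at $R=k$. By the previous proof, $\phi$ gives a nonzero functional on $\pi_*\mathrm{Tot}\,\ell(V^\bullet)_j$. If $\phi\circ\mathrm{dlog}=0$, this functional kills the image of $\mathrm{Tot}(B(V^\bullet)^\times/p)$.

The divided power exponential $v\mapsto\sum_n\gamma_n(v)$ is a natural homomorphism $V\to B(V)^\times$. Restrict it to the standard $\mathbb F_p$-form of $V^\bullet$ and totalize. We are reduced to showing that
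$$\mathbb Z/p\otimes^L_{\mathbb Z}k\ \simeq\ L_{k[\mathbb Z/p]/k}\otimes^Lk\longrightarrow M_j$$
is surjective on homology.

Write $k[\mathbb Z/p]=k[y]/(y^p)$, so that $y\mapsto\sum_{n\ge1}\gamma_n$. In grading $p^i$, the class $dy$ maps to $dz_i$. For $i\geq1$, the relation $y^p$ maps to $z_{i-1}^p$. This proves surjectivity. ∎

Choose lifts of $\xi_i$ and $\tau_i$ for $i\ge1$, and push them along $\nu^1\otimes\mathbb G^{-1}\to\mathbf H$. We obtain classes of weight $p^i-1$ in the ring $\pi(\mathbf\Omega\otimes\mathbf H)$. Let $\mathfrak B$ be the set of monomials in them that are square-free in the $\tau_i$.

**Proposition 4.5.** *The space $\pi(\mathbf\Omega\otimes\mathbf H)$ has basis $\{1,\tau_0\}\cdot\mathfrak B$, where $\tau_0\in\pi^0_1$ comes from the unit map $\mathbf 1/p\to\mathbf H$. Moreover, the boundary map $\partial\colon\mathbf\Omega\to\mathbf\Theta\otimes\mathbb G^{-1}[2]$ of (3.1) is nonzero.*

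*Proof.* *Step 1.* By Lemma 2.1, $\Phi(\mathbf\Omega)=\operatorname{colim}\Phi(\Omega^n)\otimes\mathbb G^{-n}$. The transition maps multiply by a class in $\pi_0^1\Phi(\Omega^1)$. That class maps to $1$ under $\Phi(\Omega^1)\to\mathbf\Omega\otimes\mathbb G$, so it is a nonzero multiple of $\xi_0$. Hence $\pi\Phi(\mathbf\Omega)$ has basis $\{1,x\}\cdot\mathfrak B$, where now $x\in\pi_2^{-1}$.

*Step 2.* In level one, $\partial$ is the class of $\tau^{\le1}F_*\Omega^\bullet$ in $\mathrm{Ext}^2_{\mathcal O}(\Omega^1,\mathcal O)$. On a smooth variety it vanishes exactly when the variety lifts to $W_2(k)$ [DI, §3]. Nonliftable varieties exist [DI, §2], so this class is nonzero.

Hence $\partial x$ is a nonzero scalar in $\pi\Phi(\mathbf\Theta)$. By linearity, $\partial$ is surjective on $\pi\Phi$. Its kernel $\pi\Phi(\mathbf\Theta)$ therefore has basis $\mathfrak B$.

*Step 3.* By Lemma 4.1 there is a cofiber sequence of $\mathcal R[e^{-1}]$-modules $\mathbf\Omega^{(0)}\otimes\mathbb G\xrightarrow{\theta}\mathcal R[e^{-1}]\to\mathbf\Omega^{(0)}$. For $N=\mathbf\Theta$ and $N=\mathbf\Omega$, Proposition 3.5 turns it into
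$$\Phi(N)\otimes\mathbb G\xrightarrow{\theta}\mathbf\Omega\otimes N\to\Phi(N).$$
The classes in $\mathfrak B$ lift by construction. The class $x$ lifts because $\Phi(\mathbf\Omega)$ has no classes of weight $-2$. We get bases
$$\{1,\theta\}\cdot\mathfrak B\ \text{ of }\ \pi(\mathbf\Omega\otimes\mathbf\Theta),\qquad\{1,\theta,x,\theta x\}\cdot\mathfrak B\ \text{ of }\ \pi(\mathbf\Omega\otimes\mathbf\Omega).$$
By Step 2, $1\otimes\partial$ is nonzero on $x$. This proves the last assertion.

*Step 4.* The de Rham differential $d\colon\mathbf\Omega\to\mathbf\Omega\otimes\mathbb G$, applied to the second factor, is a derivation of $\pi(\mathbf\Omega\otimes\mathbf\Omega)$ that lowers weight by one. It kills $\mathfrak B$, and it kills $x$ for reasons of weight. The class $d\theta$ is a scalar, and multiplying the two factors shows that $d\theta=\delta(\theta)=1$.

So both the kernel and the image of $d$ are spanned by $\{1,x\}\cdot\mathfrak B$. The filtration of $\mathbf\Xi$ now gives $\pi(\mathbf\Omega\otimes\mathbf\Xi)=\operatorname{coker}d$, with basis $\{\theta,\theta x\}\cdot\mathfrak B$.

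*Step 5.* The map $\iota-C$ in (3.3) is $\mathbf H$-linear and kills $1$. In level zero, $\iota$ is Frobenius, which kills $\theta$ because $\theta$ comes from $J$. Hence $(\iota-C)\theta=-\theta$.

The kernel of $\iota-C$ thus has basis $\mathfrak B$, and its cokernel has basis $\theta x\cdot\mathfrak B$. This gives the stated basis, with $\tau_0$ the boundary of $\theta x$.

The group $\pi_1^0(\mathbf\Omega\otimes\mathbf H)$ is one-dimensional. The image of the top cell of $\mathbf 1/p$ has Bockstein $1$, so it is a generator. ∎

**Theorem 4.6.** *Over any algebraically closed field of characteristic $p$, the $\mathbf H$-module $\mathbf H\otimes\mathbf H$ is a sum of objects $\mathbf H\otimes\mathbb G^w[m]$ with $w\ge0$.*

*Proof.* Consider the cellular object $Y:=\bigoplus_{n\ge0}(\nu^1\otimes\mathbb G^{-1})^{\otimes n}\otimes\mathbf 1/p$ and the multiplication map $Y\to\mathbf H$. We claim that $\pi(\mathbf\Omega\otimes Y)\to\pi(\mathbf\Omega\otimes\mathbf H)$ is surjective, with target in weights $\ge0$. Both modules are cellular, so we may check this after enlarging $k$. Then it is Proposition 4.5.

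Since $\pi(\mathbf\Omega\otimes Y)=k\otimes_{\mathbb F_p}\pi(\mathbf H\otimes Y)$, some basis of $\pi(\mathbf\Omega\otimes\mathbf H)$ lifts to $\pi(\mathbf H\otimes\mathbf H)$. The lifts define a map to $\mathbf H\otimes\mathbf H$ from a sum of the required kind. Its cofiber $N$ is connective and satisfies $\mathbf\Omega\otimes_{\mathbf H}N=0$.

The filtration of $\mathbf\Xi$ gives $\mathbf\Xi\otimes_{\mathbf H}N=0$. By (3.1), $\mathbf\Theta\otimes_{\mathbf H}N$ is infinitely connective, hence zero. So $N=0$ by (3.3). ∎

## 5. Slice filtration on topological cyclic homology

Until Proposition 5.4, $S$ is the spectrum of the strict henselization of $\mathbb Z$ at $p$, and $i\colon\operatorname{Spec}k\to S$ is its closed point. A module over a ring $A$ is *effective cellular* if it lies in the localizing subcategory generated by the $A\otimes\mathbb G^w$ with $w\ge0$.

Put $\overline{\mathbf H}:=i_*i^*\mathbf H$, so that $\pi\overline{\mathbf H}=\mathbb F_p$. By Construction 2.3(1), Proposition 2.5, and Theorem 4.6,
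$$\overline{\mathbf H}\otimes\mathbf H\ \text{ is an effective cellular }\overline{\mathbf H}\text{-module}.\tag{5.1}$$

Hoyois constructs a Hopf map $\eta\colon\mathbb G\to\mathbf 1$ and symbols $[a]\colon\mathbf 1\to\mathbb G$ for units $a$, over any scheme. He proves that they satisfy the Milnor–Witt relations [Ho2, §§2–3].

**Lemma 5.1.** *We have $\underline\pi_0\mathbf H=\underline\pi_0(\mathbf 1)/(p,\eta)$. The ring $\underline\pi_0\overline{\mathbf H}$ is a quotient of $\underline\pi_0\mathbf H$ by an ideal of square zero.*

*Proof.* The unit of $\mathbf H$ kills $p$. It kills $\eta$ because $\mathbf H_{-1}=0$. It factors through motivic cohomology [AHI2, §1], so with suitable sign conventions it sends $[a]$ to the syntomic symbol of $a$. By Lemma 2.1 and Construction 2.3(2),(3), the map $N:=\underline\pi_0(\mathbf 1)/(p,\eta)\to\underline\pi_0\mathbf H$ is an epimorphism.

The Milnor–Witt relations give multiplicative maps $\pi_0\mathbf H_n=K_n^M/p\to\pi_0N_n$. The bonding class of $\mathbf H$ is the Mayer–Vietoris boundary of the symbol of the coordinate $t$ on $\mathbb P^1$. The corresponding boundary of $[t]$ is the identity of $\mathbb G$, by the definition of $[t]$. So these maps respect bonding maps. They define a unital map $\mathbf H\to N$, which proves the first claim.

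The fiber $I$ of $\mathbf H\to\overline{\mathbf H}$ has connective levels. At a strictly henselian local ring $R$, the sum $\bigoplus_n\pi_0I_n$ is the kernel of $K^M_*(R)/p\to K_*^M(R/p)/p$. This ideal is generated by the symbols $\{1+a\}$ with $a\in pR$. By Lemma 2.1, it suffices to show that $\{1+a,1+b\}=0$ in $K_2^M(R)/p$ for nonzero $a,b\in pR$.

We may base change to $W(k)$, which does not affect syntomic cohomology. Then $K_2^M(R)/p$ injects into $K_2^M(\operatorname{Frac}R)/p$ [LM]. Expanding the Steinberg relation $\{1+a(1+b),-a(1+b)\}=0$ gives
$$\{1+a,1+b\}=-\Big\{1+\frac{ab}{1+a},\,-a(1+b)\Big\}.$$
Since $R$ is strictly henselian, every element of $1+p^2R$ is a $p$th power. So the right side vanishes modulo $p$. ∎

Let $\Gamma E\to E$ denote the effective cellular cover in $\mathcal D(S)$. The functor $\Gamma$ is exact and lax symmetric monoidal.

**Lemma 5.2.** *Let $E$ be torsion, with $\pi^w_mE=0$ for $w\ge0$ and $m<c$. Then $\Gamma E$ is built by colimits and extensions from objects $\mathbb G^w[m]/p^r$ with $w\ge0$ and $m\ge c$. In particular, $(\Gamma E)[-c]$ is connective and very effective.*

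*Proof.* Choose a map to $E$ from a sum of such objects that is surjective on $\pi_*^w$ for all $w\ge0$. By Proposition 2.4(1), its cofiber again satisfies the hypotheses. Iterate. The colimit $E'$ of the cofibers has $\pi_*^wE'=0$ for $w\ge0$, so the fiber of $E\to E'$ is $\Gamma E$. ∎

**Proposition 5.3.** *The objects $\mathbf H$ and $\mathbf{tc}/p$ of $\mathcal D(S)$ are effective cellular.*

*Proof.* Let $N$ be the cofiber of $\Gamma\mathbf H\to\mathbf H$. It is connective by Lemma 5.2, and $\pi_*^wN=0$ for $w\ge0$. The classes $p$ and $\eta$ have weights $0$ and $1$ and vanish in $\pi\mathbf H$. They therefore vanish in the ring $\pi\Gamma\mathbf H$, and act as zero on its module $N$.

Suppose that $N$ is $c$-connective. By (5.1), $\overline{\mathbf H}\otimes N$ is a sum of objects $\overline{\mathbf H}\otimes\mathbb G^w[m]$ with $w\ge0$. By Proposition 2.4(1), these have $m\ge c$.

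By Lemma 5.1, the fiber of $N\to\overline{\mathbf H}\otimes N$ is $c$-connective. So $\pi_c^wN\to\pi_c^w(\overline{\mathbf H}\otimes N)$ is surjective. Hence no summand has $m=c$, and
$$0=\underline\pi_c(\overline{\mathbf H}\otimes N)=\underline\pi_0\overline{\mathbf H}\otimes^{\heartsuit}\underline\pi_cN.$$
By Lemma 5.1, $\underline\pi_cN$ is a $\underline\pi_0\mathbf H$-module, and the right side is its reduction modulo a square-zero ideal. Thus $\underline\pi_cN=0$. By induction and Proposition 2.4(2), $N=0$.

For every $n$, the object $\mathbf{tc}/p$ is an iterated extension of the $\mathbf H\otimes\mathbb G^j[j]$ with $0\le j<n$ and the $n$-connective object $\mathbf{tc}/p\otimes\mathbb G^n[n]$. By Lemma 5.2, the cofiber of $\Gamma(\mathbf{tc}/p)\to\mathbf{tc}/p$ is $n$-connective for all $n$. So it vanishes. ∎

To pass from mod $p$ to $p$-complete coefficients we need one extra degree of connectivity. Let $\overline{\mathbf{tc}}$ be the cofiber of the unit $\mathbf 1\to\mathbf{tc}$ in $\mathcal D(S)$.

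**Proposition 5.4.** *For every quasi-compact quasi-separated $S$, the object $E:=(\overline{\mathbf{tc}}/p)[-1]$ is very effective in $\mathrm{logSH}^\wedge_{\text{sét}}(S)$.*

*Proof.* First let $S$ be the strict henselization above. Then $E$ is effective cellular by Proposition 5.3. By Proposition 2.4(1), $\pi_0^w(\mathbf{tc}/p)=\pi_0^w\mathbf H$. This group is zero for $w>0$, and is generated by the unit for $w=0$. Also, $\mathbf 1/p$ and $\mathbf{tc}/p$ have no homotopy groups in negative degrees. So $\pi_m^wE=0$ for $w\ge0$ and $m<0$, and Lemma 5.2 applies.

Next work over $\mathbb Z$, and let $g$ be the map from the strict henselization. By continuity, the values of $g^*N$, for torsion $N\in\mathcal D(\mathbb Z)$, are the filtered colimits of the values of $N$ over étale neighborhoods of the geometric point at $p$. In particular, $g^*$ is conservative on torsion objects.

Repeatedly cone off all maps $X_+[m]/p^r\to E$ with $X\in\mathrm{SmlSm}/\mathbb Z$ and $m\ge0$. This gives $E\to N$ with very effective fiber, where $N$ is torsion and $[X_+[m],N]=0$ for all such $X$ and $m$. By continuity, $g^*N$ has the same vanishing property. It is also very effective, by the first paragraph. So $g^*N=0$, and hence $N=0$.

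For general $S$, pull back from $\mathbb Z$ and use Construction 2.3(1). ∎

**Lemma 5.5.** *If $R$ is quasi-syntomic, then each $\mathrm{Fil}^{\rm BMS}_n\mathrm{TC}(-;\mathbb Z_p)$ is a Kummer étale hypersheaf on $\mathrm{SmlSm}/R$.*

*Proof.* We may work modulo $p$. By quasi-syntomic descent in $R$, we may assume that $R$ is an algebra over a perfectoid ring $R_0$. The BMS and Nygaard filtrations, together with [BLPØ, Theorem 1.3, Proposition 7.3], then build the presheaf by limits and extensions from the complexes of log forms $L\Omega^j_{-/R_0}/p$.

Kummer étale maps in $\mathrm{SmlSm}/R$ are flat and integral, with vanishing log cotangent complex. So on each small Kummer étale site these are bounded quasi-coherent complexes. They are hypersheaves by Kato's theorem; see [BPØ2, Remark 6.8]. ∎

**Theorem 5.6.** *Let $S$ and $\tau$ be as in Theorem 1.1. Then $\mathrm{Fil}_i^{\rm BMS}\mathbf{TC}(-;\mathbb Z_p)\to\mathbf{TC}(-;\mathbb Z_p)$ is both the $i$th effective cover and the $i$th very effective cover in $\mathrm{logSH}^\wedge_\tau(S)^\wedge_p$.*

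*Proof.* Both objects lie in this category, by Lemma 5.5 in the Kummer étale case. Suspension by $\mathbb P^1$ fixes $\mathbf{TC}$ and shifts all three filtrations by one, so we may take $i=0$.

Localization and $p$-completion preserve very effective objects. The completion of $\overline{\mathbf{tc}}$ equals that of $\operatorname{colim}_r(\overline{\mathbf{tc}}/p^r)[-1]$, which is very effective by Proposition 5.4. The unit of $\mathcal D(S)$ is very effective as well. Hence so is $\mathbf{tc}$ in the $p$-complete category.

Since $\mathrm{Fil}_0\mathrm{TC}=\mathrm{TC}$, the cofiber of $\mathbf{tc}\to\mathbf{TC}(-;\mathbb Z_p)$ has zero $0$th level on $\mathrm{Sm}/S$. By the Gysin sequences, the same holds on $\mathrm{SmlSm}/S$. So the cofiber is right orthogonal to all effective objects, which identifies both covers. ∎

## 6. Slice filtrations on the other Hochschild-type theories

Throughout this section, $k$ is a perfect field of characteristic $p$. We work in $\mathrm{logSH}(k)$, in its strict étale or Kummer étale hyperlocalization, or in the $p$-completion of one of these. Topological theories have $\mathbb Z_p$-coefficients, and the others are relative to $k$.

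**Theorem 6.1.** *Let $i$ be an integer.*

1. *If $E$ is one of $\mathbf{THH}$, $\mathbf{TC}^-$, $\mathbf{TP}$, $\mathbf{HH}$, $\mathbf{HC}^-$, $\mathbf{HP}$, with its BMS, HKR, or Beilinson filtration, then $\mathrm{Fil}_iE$ is not $i$-effective.*
2. *In the strict Nisnevich topology, $\mathrm{Fil}^{\rm BMS}_i\mathbf{TC}$ is not very $i$-effective.*

*Proof.* (1) If $\mathrm{Fil}_iE$ were $i$-effective, then $\mathrm{gr}_0E$ would be effective by periodicity. The graded pieces are identified in [BPØ2, Propositions 4.13, 5.13, 6.14].

Construction 3.1 makes sense over $k$. The objects $\mathbf\Theta\otimes\mathbb G^{-1}$ and $\mathbf\Xi\otimes\mathbb G^{-1}$ are $p$-complete Kummer étale hypersheaves [BPØ2, Proposition 6.9] with zero $0$th level. So no effective object maps nontrivially to a shift of either.

For $\mathbf{HH}$ we have $\mathrm{gr}_0=\mathbf\Omega$. The map $\partial\colon\mathbf\Omega\to\mathbf\Theta\otimes\mathbb G^{-1}[2]$ is nonzero, since it is nonzero after enlarging $k$, by Proposition 4.5.

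For $\mathbf{THH}$, $\mathbf{HP}$, and $\mathbf{TP}$, the object $\mathrm{gr}_0$ has $n$th level $(\tau^{\le n}\Omega^\bullet)[n]$, $\Omega^\bullet[n]$, and $W\Omega^\bullet[n]$, respectively. Projection to $\Omega^{\le n-1}[n]$ defines a map to $\mathbf\Xi\otimes\mathbb G^{-1}[1]$. In level one it sends $1$ to $1\in\mathcal O$, so it is nonzero.

Finally, the Hodge and Nygaard filtrations give cofiber sequences
$$\mathrm{gr}_0\mathbf{HC}^-(1)\to\mathrm{gr}_0\mathbf{HC}^-\to\mathrm{gr}_0\mathbf{HH},\qquad\mathrm{gr}_0\mathbf{TC}^-(1)\to\mathrm{gr}_0\mathbf{TC}^-\to\mathrm{gr}_0\mathbf{THH}.$$
If a middle term were effective, the corresponding right term would be too. We have just excluded this.

(2) We may take $i=0$. If $\mathbf{tc}$ were very effective, with or without completion, then $\mathbf{tc}/p$ would be very effective in $\mathrm{logSH}(k)$. It would then take connective values on function fields, by the connectivity theorem [BM], [BPØ2, Remark 2.7]. But
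$$\pi_{-1}(\mathrm{TC}(k(t))/p)=H^1_{\text{ét}}(k(t),\mathbb Z/p)\neq0.\qquad∎$$

**Question 6.2.** Two cases are not decided here. Is the BMS filtration on $\mathbf{TC}$ the *effective* slice filtration already in the strict Nisnevich topology? Is the HKR filtration on $\mathbf{HH}(-/\mathbb Q)$ the slice filtration?

## References

[AE] T. Annala, E. Elmanto, *Motivic Steenrod operations at the characteristic via infinite ramification*, arXiv:2506.05585.

[AHI1] T. Annala, M. Hoyois, R. Iwasa, *Algebraic cobordism and a Conner–Floyd isomorphism for algebraic K-theory*, J. Amer. Math. Soc. 38 (2025).

[AHI2] T. Annala, M. Hoyois, R. Iwasa, *Atiyah duality for motivic spectra*, arXiv:2403.01561.

[AMMN] B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, *On the Beilinson fiber square*, Duke Math. J. 171 (2022).

[AP] T. Annala, P. Pstrągowski, *A note on weight filtrations at the characteristic*, arXiv:2502.19626.

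[BEM] T. Bachmann, E. Elmanto, M. Morrow, *$\mathbb A^1$-invariant motivic cohomology of schemes*, arXiv:2508.09915.

[BH] T. Bachmann, M. J. Hopkins, *Motivic Eilenberg–Mac Lane spaces at the characteristic*, arXiv:2611.02320.

[BLPØ] F. Binda, T. Lundemo, D. Park, P. A. Østvær, *Logarithmic prismatic cohomology via logarithmic THH*, Int. Math. Res. Not. (2023).

[BM] F. Binda, A. Merici, *Connectivity and purity for logarithmic motives*, arXiv:2012.08361.

[BMS] B. Bhatt, M. Morrow, P. Scholze, *Topological Hochschild homology and integral $p$-adic Hodge theory*, Publ. Math. IHÉS 129 (2019).

[BPØ1] F. Binda, D. Park, P. A. Østvær, *Logarithmic motivic homotopy theory*, arXiv:2303.02729.

[BPØ2] F. Binda, D. Park, P. A. Østvær, *On the logarithmic slice filtration*, arXiv:2403.03056.

[BrM] L. Brantner, A. Mathew, *Deformation theory and partition Lie algebras*, arXiv:1904.07352.

[CF] S. Carmeli, T. Feng, *Prismatic Steenrod operations and arithmetic duality on Brauer groups*, preprint (2025).

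[Cha] M. Chałupnik, *Extensions of strict polynomial functors*, Ann. Sci. Éc. Norm. Supér. 38 (2005).

[Che] X. Chen, *Logarithmic Suslin rigidity and comparisons of logarithmic motives*, arXiv:2611.39983.

[CM] D. Clausen, A. Mathew, *Hyperdescent and étale K-theory*, Invent. Math. 225 (2021).

[DI] P. Deligne, L. Illusie, *Relèvements modulo $p^2$ et décomposition du complexe de de Rham*, Invent. Math. 89 (1987).

[DT] A. Djament, A. Touzé, *Functor homology over an additive category*, arXiv:2111.09719.

[FFSS] V. Franjou, E. Friedlander, A. Scorichenko, A. Suslin, *General linear and functor cohomology over finite fields*, Ann. of Math. 150 (1999).

[Ho1] M. Hoyois, *From algebraic cobordism to motivic cohomology*, J. Reine Angew. Math. 702 (2015).

[Ho2] M. Hoyois, *Remarks on the motivic sphere without $\mathbb A^1$-invariance*, arXiv:2410.16757.

[Le] M. Levine, *The homotopy coniveau tower*, J. Topol. 1 (2008).

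[LM] M. Lüders, M. Morrow, *Milnor K-theory of $p$-adic rings*, arXiv:2101.01092.

[MRT] T. Moulinos, M. Robalo, B. Toën, *A universal Hochschild–Kostant–Rosenberg theorem*, Geom. Topol. 26 (2022).

[Pa] D. Park, *Motivic spectra are logarithmic*, arXiv:2612.15717.

[SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*.

[Sh] B. Shipley, *Symmetric spectra and topological Hochschild homology*, K-Theory 19 (2000).

[To1] A. Touzé, *Troesch complexes and extensions of strict polynomial functors*, arXiv:1005.3133.

[To2] A. Touzé, *Connectedness of cup products for polynomial representations of $GL_n$ and applications*, Ann. K-Theory 3 (2018).
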